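# Front speed in planar laminar flows at all Péclet and Damköhler numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The speed of a reaction front is determined, up to constant factors, for every steady periodic two-dimensional incompressible flow with zero mean and nondegenerate stagnation points. The estimates hold for all Péclet numbers $Pe\ge1$ and all Damköhler numbers, and they stay uniform when the streamlines change topology. The flow enters only through the flux $\delta$ carried by its open streamlines and through their direction. One formula contains the $U^{1/4}$ law of cellular flows, the linear law of percolating flows, the crossover between them at $Pe\,\delta^2\sim1$, and a law $U/\log U$ that replaces $U^{3/4}$ for slow advection. Fisher–Kolmogorov–Petrovskii–Piskunov (FKPP), Arrhenius and ignition reactions obey the same formula, except when a thin flame has to cross narrow open channels. There an FKPP front outruns an ignition front by the unbounded factor $\sqrt{\log(1/\delta)}$, and no larger gap is possible.

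## I. Introduction

Flames, autocatalytic fronts and invading populations usually advance through a moving fluid, which can make them much faster. If the reaction does not act on the velocity, the concentration $\theta\in[0,1]$ of products obeys
$$\partial_t\theta+A\,\mathbf u\cdot\nabla\theta=\Delta\theta+rf(\theta),\qquad \mathbf u=\nabla^\perp\psi=(-\partial_y\psi,\partial_x\psi).\tag{1}$$
Lengths are measured in units of the period $L$ and times in units of $L^2/D_0$, where $D_0$ is the molecular diffusivity. The stream function $\psi$ is 1-periodic in $x$ and $y$. With $U$ the typical velocity and $\tau_r$ the reaction time, $A=Pe=UL/D_0$ and $r=Pe\,Da$, where $Da=L/(U\tau_r)$.

The production term $f\in C^{1,\alpha}[0,1]$ vanishes at $0$ and $1$ and is nonincreasing near $1$. It is of one of three kinds:

1. positive on $(0,1)$ with $f'(0)>0$, like the FKPP term $\theta(1-\theta)$;
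2. positive on $(0,1)$ with $f'(0)=0$, like the Arrhenius term $(1-\theta)e^{-\theta_c/\theta}$;
3. of ignition type, that is, zero on $[0,\theta_0]$ with $\theta_0>0$ and positive on $(\theta_0,1)$.

We work on the cylinder $\mathbb R\times\mathbb T$. A step initial datum spreads to the right at an asymptotic speed $V$, which increases with $rf$ and equals the minimal speed of pulsating fronts [2–4]. In the ignition case there is a front with
$$\theta(t+1/V,x+1,y)=\theta(t,x,y),\qquad \partial_t\theta>0,$$
and with limits $1$ and $0$ as $x\to-\infty$ and $x\to+\infty$ [2]. In physical units the speed is $V_f=VD_0/L$. At rest it is $V_0$, which corresponds to $V\asymp\sqrt r$.

Abel, Celani, Vergni and Vulpiani [1] studied the dependence of $V_f$ on $U$ by simulations and physical arguments. They reported $V_f\sim U$ for open streamlines. For cellular flows they reported $U^{1/4}$ for fast advection, as predicted in [5], and $U^{3/4}$ for slow advection. They also proposed that $V_f$ never exceeds the FKPP speed computed with the effective diffusivity $D_{\rm eff}$, and that the scaling laws do not depend on the kind of reaction.

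At fixed $r$ these questions are now well understood. The linear law was proved in [6,7] and the $U^{1/4}$ law for FKPP fronts in [8]. Ryzhik and Zlatoš [9] and Zlatoš [10] showed that every planar periodic flow of zero mean satisfies
$$c\,\frac{\sqrt r}{1+\sqrt r}\le \frac{V}{\sqrt{D_{\rm eff}/D_0}}\le C\sqrt r\,(1+\sqrt r).\tag{2}$$
For fast reactions the two sides differ by a factor of order $r$, so (2) does not determine the speed. In that range Tzella and Vanneste [11] derived formal asymptotics for the FKPP reaction in the flow $\sin x\sin y$. A law $U/\log U$ was obtained heuristically in [12] and proved for inviscid Hamilton–Jacobi models in [13]. The effect of thin open channels on $D_{\rm eff}$ was analysed in [14,15]. We know of no estimate of $V$ that is sharp in $A$, $r$ and the channel width together.

To state one, call a component of a level set of $\psi$ a *regular streamline* if it contains no stagnation point. In the plane it is either closed or open (unbounded). Remove the interiors of all closed streamlines, call the remaining set $N$, and put
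$$\delta=\max_N\psi-\min_N\psi .$$
This number is comparable to the flux of the open channels, and it vanishes exactly when there are none. All open streamlines have the same mean direction up to sign. We call the flow *blocking* if $\delta>0$ and this direction is that of the $y$-axis.

With $\mathcal L(s)=\log(e+1/s)$, define
$$w=\delta+A^{-1/2},\quad d=[(1+r)\log(e+r)]^{-1/2},\quad \sigma=\frac{\sqrt{A+r}}{A},\quad a=(w+d)\,\mathcal L(w+d).\tag{3}$$
Here $w$ is the width of the layer that carries the transport, $d$ is the thickness of the flame, and $\sigma$ is the advance of a thin flame during one turnover. All three are measured in $\psi$. The number $a$ is the fraction of the area that drives the front. Finally set
$$D=A^2w^3,\ \ \kappa=1\quad\text{(nonblocking flows)},\qquad D=\frac1w,\ \ \kappa=\frac{\sigma}{\delta+\sigma}\quad\text{(blocking flows)},$$
$$V_+=\sqrt r+\min\Big\{\sqrt{\frac{rD}{a}},\ \frac{A}{\mathcal L(\delta+\sigma)}\Big\},\qquad V_-=\sqrt r+\min\Big\{\sqrt{\frac{rD}{a}},\ \frac{\kappa A}{\mathcal L(\delta+\sigma)}\Big\}.\tag{4}$$

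**Theorem.** *Let $\mathcal K$ be a compact subset of $C^3(\mathbb T^2)$ whose elements have only nondegenerate critical points. There are constants $c,C>0$, depending only on $\mathcal K$ and $f$, such that for all $\psi\in\mathcal K$, $A\ge1$ and $r>0$:*

*(i) $cV_-\le V\le CV_+$;*

*(ii) if $f'(0)>0$, then $V\ge cV_+$;*

*(iii) if $f$ is of ignition type, then $V\le CV_-$.*

In a nonblocking flow $V_-=V_+$, so (i) gives the order of $V$ for every reaction. Comparison with (2) at $r=1$ shows that $D\asymp D_{\rm eff}/D_0$. The set $\mathcal K$ may contain cellular, percolating and blocking flows at once.

Section II proves the upper bound in (i) and Section III the lower bound. Section IV reads off the scaling laws, and Section V concludes. Geometric details are collected in Appendix A. Parts (ii) and (iii) are proved in Appendices B and C.

## II. Upper bounds to the front speed

Throughout, $c$ and $C$ depend only on $\mathcal K$ and $f$, and $\asymp$ denotes two-sided bounds with such constants. Note that $s\mathcal L(s)$ increases with $s$, that $D\ge1/w$, and that $d^2\mathcal L(d)\asymp1/(1+r)$. With $r_1=1/(w^2\mathcal L(w))$ it follows that
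$$d\ge cw,\quad a\asymp d\mathcal L(d),\quad ra\asymp\frac{r}{(1+r)d}\quad(r\le r_1);\qquad a\asymp w\mathcal L(w)\quad(r\ge r_1).\tag{5}$$

### A. The geometry of the flow

Normalize $\psi$ so that $|\psi|\le\delta/2$ on $N$. For $h>0$ with $h\ge\delta$, let $N_h$ be the component of $\{|\psi|<h\}$ on the torus that contains $N$. Fix a smooth even function $\zeta$ with values in $[0,1]$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Then $\zeta_h=\zeta(\psi/h)\mathbf 1_{N_{2h}}$ is a first integral of $\mathbf u$ that equals $1$ on $N_h$. The following four facts are proved in Appendix A. In (G2) and (G3), $h$ is bounded.

**(G1) Layers.** We have $|N_h|\le Ch\mathcal L(h)$, and $|N|\ge c\delta\mathcal L(\delta)$ if $\delta>0$. For every level $\psi_0$, $\int_{|\psi-\psi_0|<h}|\nabla\psi|^2\le Ch$. Hence $\|\nabla\zeta_h\|_2^2\le C/h$. Also $\zeta_h\equiv1$ for $h\ge C$.

**(G2) A clock.** Let $\omega$ be either $1$ or a smooth cutoff in $x$ with bounded derivatives, and let $b=\omega(|\nabla\psi|^2+h)^{1/4}$. There is a function $\mathcal T$ such that, on $N_h$,
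$$\mathbf u\cdot\nabla\mathcal T\le-b+\frac{C}{\mathcal L(h)},\quad 0\le\mathcal T\le C,\quad|\nabla\mathcal T|\le Ch^{-1/3},\quad|\nabla^2\mathcal T|\le \frac Ch .$$
It is periodic if $\omega=1$. On $N_h$ it vanishes at distance more than $C$ from the support of $\omega$.

**(G3) An adapted coordinate.** There are a function $M$ and a field $\mathbf F$ such that $M-x$ and $\mathbf F$ are periodic, $|M-x|\le C$, and $\mathbf u\cdot\nabla M=\nabla\cdot\mathbf F$. Both $\nabla M$ and $\mathbf F$ are supported in $N_{3h}$, and
$$h|\nabla M|+|\mathbf F|/h\le C|\nabla\psi|,\qquad|\mathbf u\cdot\nabla M|\le C|\nabla\psi|^2 .$$
In a blocking flow there is also such a pair with $h=\delta$ and $\mathbf F=0$, so that $M$ is a first integral. Use this second pair if the flow is blocking and $\delta\ge A^{-1/2}$, and the first pair with $h=w$ otherwise. Then
$$|\nabla M|^2+A^2|\mathbf F|^2\le C\,\frac Dw\,|\nabla\psi|^2\,\mathbf 1_{N_{3w}}.\tag{6}$$

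**(G4) Tubes.** A *tube of width $s$* is an annulus $\Gamma\subset N_{C(\delta+s)}$ on the torus, filled by regular level curves of a function $\tilde\psi$ whose range has length $\asymp s$. In each circuit the field $\tilde{\mathbf u}=\nabla^\perp\tilde\psi$ advances to the right by at least one period. One circuit of either boundary curve has horizontal extent at most $C$. Tubes exist in two situations:

- (a) The flow is nonblocking, $s=\delta>0$, and $\tilde{\mathbf u}=\mathbf u$.
- (b) The width $s$ is at most a small constant $s_0$, and either $s\ge\delta$ or the flow is blocking. Then $|\tilde{\mathbf u}-\mathbf u|\le Cs|\nabla\psi|$.

### B. Derivation of the bounds

Let $V_*(r)$ be the speed for $f=\theta(1-\theta)$. Then $V_*(rf'(0))\le V\le V_*(r\sup f/\theta)$ [16]. Since $V_\pm$ change by a bounded factor when $r$ does, it is enough to bound $V_*$.

We use the dual form of the eigenvalue formula for $V_*$, recalled in Appendix B:
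$$V_*(r)=\max\Big\{\int J_x\ :\ \rho>0,\ \int\rho=1,\ \nabla\cdot\mathbf J=0,\ \int\frac{|\nabla\rho|^2+|\mathbf R|^2}{4\rho}\le r\Big\}.\tag{7}$$
Here $\mathbf R=\mathbf J-A\rho\mathbf u$, and all fields and integrals are on the torus.

Let $(\rho,\mathbf J)$ be a maximizer and put $X(h)=\int_{N_h}\rho|\nabla\psi|^2$. Because $\mathbf J$ is divergence free, $V_*=\int\mathbf J\cdot\nabla M$. For the same reason every periodic $\phi$ satisfies
$$A\Big|\int\rho\,\mathbf u\cdot\nabla\phi\Big|=\Big|\int\mathbf R\cdot\nabla\phi\Big|\le2\sqrt r\Big(\int\rho|\nabla\phi|^2\Big)^{1/2}.$$

Take $\phi=\zeta_h^2\mathcal T$, with the clock of $N_{2h}$ and $\omega=1$, and let $Y=\int\rho\zeta_h^2b$. Since $|\nabla\psi|^2\le Cb$,
$$Y\le\frac{C}{\mathcal L(h)}+\frac{C\sqrt r}{A}\big(Yh^{-2}+h^{-2/3}\big)^{1/2}.$$
Young's inequality then gives
$$X(h)\le C\Big(\frac1{\mathcal L(h)}+\frac{r}{A^2h^2}\Big).\tag{8}$$

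*The saturation bound.* We claim that
$$V_*\le C\big(\sqrt r+A/\mathcal L(\delta+\sigma)\big).\tag{9}$$
If $\delta+\sigma\ge1$, this follows from $\int J_x\le2\sqrt r+CA$. Otherwise take $h=\sqrt{\delta+\sigma}$ in (G3). Then $\sqrt r\le Ah^2$, and (8) gives $X(3h)\le C/\mathcal L(h)$. Therefore
$$V_*=\int(A\rho\mathbf u+\mathbf R)\cdot\nabla M\le CAX(3h)+C\sqrt r/h\le CA/\mathcal L(h),$$
which is (9).

*The diffusive bound.* With the pair in (6),
$$V_*=\int\mathbf R\cdot\nabla M-A\int\mathbf F\cdot\nabla\rho\le C\big(rDX(3w)/w\big)^{1/2}.$$
So $V_*\le C\sqrt{rD/a}$ as soon as $X(3w)/w\le C/a$. For $r_1\le r\le A^2w^2/\mathcal L(w)$ this follows from (8) and (5).

For $r\le r_1$ put $h=3w+d\asymp d$. Define $k$ by $k(0)=0$ and $k'(t)=\zeta(t/3w)/3w-\zeta(t/h)/h$. This function is bounded and is supported in $(-2h,2h)$. Integrating $\nabla\cdot(\rho k(\psi)\nabla\psi)$ over $N_{2h}$ gives
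$$\frac{X(3w)}{w}\le C\Big(\frac{X(2h)}h+\sqrt{rX(2h)}+1\Big).$$
We have $r\le C/(d^2\mathcal L(d))$ and $d\ge cA^{-1/2}$, so (8) yields $X(2h)\le C/\mathcal L(d)$. The right side above is then at most $C/(d\mathcal L(d))\asymp1/a$.

It remains to consider $r\ge A^2w^2/\mathcal L(w)$. Put $\lambda=1+\sqrt r/(Aw)$, so that $\delta+\sigma\le\lambda w$. Then
$$\frac{A}{\mathcal L(\delta+\sigma)}\le\frac{\lambda A}{\mathcal L(w)}\le\frac{2\sqrt r}{w\sqrt{\mathcal L(w)}}\le C\sqrt{\frac{rD}a},$$
and (9) suffices. This proves $V\le CV_+$.

## III. A local energy approach

For Arrhenius and ignition reactions no linear problem gives the speed from below. We start instead from the integral estimates on the burning rate used in [6,7,10]. Taken over the whole cylinder, these cannot be sharp for fast reactions, because they count the eddies that keep burning far behind the front. We therefore localize them to a layer $N_H$ and to a block $\{x_0\le x\le x_0+\ell\}$. The losses through the sides of this region become negligible when $\ell$ is large and $H$ is larger still.

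### A. Two energy estimates

Every admissible $f$ dominates an ignition term, so we may assume that $f$ is of ignition type. Let $\theta$ be the pulsating front and put
$$\mathsf e=|\nabla\theta|^2+r(1-\theta)f(\theta)+\partial_t\theta .$$

**Energy in a block.** *For every $H\ge3w$ there is a time at which every block $B$ of length $\ell\ge1$ satisfies*
$$\int_{B\cap N_H}\mathsf e\le C\big(V|N_{2H}|+\ell\,\|\nabla\zeta_H\|_2^2+D/\ell\big).\tag{10}$$
The area and the norm on the right refer to one period.

Over the time $1/V$ the front moves by one period, so the time average of $\int\zeta_H^2\partial_t\theta$ is $V\int_{\mathbb T^2}\zeta_H^2$. Fix a time at which this integral does not exceed its average.

Put $v=1-\theta$ and $\Phi=\zeta_H\,\omega((M-x_0)/\ell)$, where $M$ is as in (6) and $\omega$ is a fixed cutoff wide enough that $\Phi=1$ on $B\cap N_H$. Multiplying (1) by $v\Phi^2$ and integrating gives
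$$\int\Phi^2(|\nabla v|^2+rvf)=\int\Phi^2v\,\partial_t\theta-2\int v\Phi\nabla\Phi\cdot\nabla v+\frac A2\int v^2\,\mathbf u\cdot\nabla\Phi^2 .$$
In the last term $\mathbf u\cdot\nabla\Phi^2=\ell^{-1}(\omega^2)'\,\nabla\cdot\mathbf F$, because $\zeta_H$ is a first integral and equals $1$ on the support of $\mathbf F$. After an integration by parts, the last two terms are at most
$$\tfrac12\int\Phi^2|\nabla v|^2+C\ell\|\nabla\zeta_H\|_2^2+\frac{C}{\ell}\int_{\mathbb T^2}(|\nabla M|^2+A^2|\mathbf F|^2).$$
The last integral is at most $CD$ by (6) and (G1). This proves (10).

Now fix $[\beta_1,\beta_2]\subset(\theta_0,1)$. Let $g=G(\theta)$, where $G$ rises smoothly from $0$ at $\beta_1$ to $1$ at $\beta_2$. Let $\tilde g=\tilde G(\theta)$, where $\tilde G$ is a smooth bump with values in $[0,1]$, equal to $1$ on $[\beta_1,\beta_2]$ and supported in $(\theta_0,1)$. By (1), both functions satisfy
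$$|A\mathbf u\cdot\nabla g-\Delta g|\le C\mathsf e,\qquad|\nabla g|^2\le C\mathsf e,\qquad|\nabla g|\le C\mathsf e/\sqrt r .\tag{11}$$
Moreover $\tilde g\le C\mathsf e/r$ and $|\nabla g|\le C\tilde g\sqrt{\mathsf e}$.

On each horizontal line $g$ falls from $1$ to $0$, so $\int\mathsf e\ge c\sqrt r$. Taking $\zeta_H\equiv1$ and $\ell\to\infty$ in (10), we recover the known bound $V\ge c\sqrt r$ [6].

**The gain from the corners.** *Let $H$ be bounded, let $\chi$ be a first integral with values in $[0,1]$ and support in $N_H$, and let $B$ be a block of bounded length. Let $\mathcal E$ be the integral of $\mathsf e$ over the part of $N_H$ within distance $C$ of $B$. Then*
$$\int_B\chi\tilde g|\nabla\psi|^2\le C\Big[\frac{\mathcal E}{r\mathcal L(H)}+\frac{\mathcal E}A+\frac{\sqrt{\mathcal E}}A\,(1+\|\nabla\chi\|_2)\Big].\tag{12}$$

Take the clock of $N_H$ with $\omega=1$ on $B$, multiply its inequality by $\chi\tilde g$, and integrate. The term $C/\mathcal L(H)$ is needed only within distance $C$ of $B$, and it gives the first term of (12). By (11), the remaining term is
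$$\int\chi\mathcal T\,\mathbf u\cdot\nabla\tilde g\le\frac1A\Big(C\mathcal E-\int\nabla(\chi\mathcal T)\cdot\nabla\tilde g\Big).$$
Since $\int_{N_H}|\nabla\mathcal T|^2\le CH^{1/3}\mathcal L(H)\le C$ on a bounded block, (12) follows.

### B. Hot, cold and mixed sections

Take a tube of width $s$. Its middle curve is not contractible, so it passes through a point $z_0$ where $|\nabla\psi|\ge c$. Near $z_0$ use as coordinates $\tilde\psi$ and the Euclidean coordinate $\varsigma$ along $\tilde{\mathbf u}(z_0)$. This chart is uniformly bi-Lipschitz on a ball of fixed size. For $|\varsigma|\le c$, the lines $\varsigma=\mathrm{const}$ cut *sections* of the tube, and together these sections form a *box*.

Lift the tube to an infinite strip in the cylinder. It contains one copy of the box per circuit. Call a section *hot* if $\theta>\beta_2$ on all of it, *cold* if $\theta<\beta_1$ on all of it, and *mixed* otherwise. A mixed section contains a point where $\tilde g=1$.

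Sections far to the left are hot, and those far to the right are cold. Take the last box that has a hot section, and the first later box that has a cold section. Suppose they are $n\ge1$ circuits apart. In the $n-1$ boxes between them every section is mixed.

*The cost of the transition.* Let $\Gamma'$ be the part of the strip between the hot section and the cold section. By (G4) it lies in a block of length $Cn$. Let $\varrho(\tilde\psi)\in[0,1]$ be a smooth bump across the tube with $|\varrho'|\le C/s$ and $\int\varrho\,d\tilde\psi\ge cs$. The divergence theorem gives
$$-\int_{\Gamma'}\varrho\,\tilde{\mathbf u}\cdot\nabla g=\int\varrho\,d\tilde\psi .$$
Split $\tilde{\mathbf u}=\mathbf u+(\tilde{\mathbf u}-\mathbf u)$, use (11), and integrate $\varrho\Delta g$ by parts. There are no boundary terms, since $g$ is constant near both end sections. We obtain
$$As\le C\nu\int_{\Gamma'}|\nabla\psi||\nabla g|+C\int_{\Gamma'}\mathsf e,\tag{13}$$
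with $\nu=1/s$ for a tube of type (a) and $\nu=1/s+As$ for a tube of type (b).

*The cost of a mixed box.* Let $h$ be bounded with $h\ge cs$. After changing $h$ by a bounded factor, we can extend the sections within the chart to $|\tilde\psi-\tilde\psi(z_0)|\le h$. Call the extended box $Q$. On each extended section, $1$ is at most the mean of $\tilde g$ plus its total variation. Hence
$$c\le\int_Q\big(\tilde g/h+|\nabla\tilde g|\big).\tag{14}$$

Suppose also that $h\ge cA^{-1/2}$ and $s\le w$. On $Q$ we have $|\psi-\psi(z_0)|\le Ch$. So there is a first integral $\chi$ equal to $1$ on $Q$, supported in $N_{C(w+h)}$, with $\|\nabla\chi\|_2^2\le C/h$. Apply (12) to the first term of (14) and Cauchy–Schwarz to the second. This gives
$$c\le\frac{\mathcal E}{rh\mathcal L(w+h)}+h\mathcal E+\sqrt{h\mathcal E}.$$
Thus the energy in $N_{C(w+h)}$ within distance $C$ of a mixed box satisfies
$$\mathcal E\ge c\min\{1/h,\ rh\mathcal L(w+h)\}.\tag{15}$$

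### C. The three regimes

If $\sigma\ge s_0$, then $A\le C$ or $A\le C\sqrt r$. In both cases $V_+\le C\sqrt r$, and nothing remains to be proved. Assume therefore that $\sigma<s_0$.

The lower bounds on the energy below hold at every time. The constant $K$ is chosen large after them, and (10) is applied last.

**1. Thick flames: $r\le r_1$.** If the flow is nonblocking and $\delta\ge A^{-1/2}$, use the tube of type (a). Otherwise use type (b) with $s=A^{-1/2}$. In both cases $\nu\le2/s$, $A^2s^4/w\asymp D$ and $\sqrt{D/w}\le CAs$. Put
$$E_*=\sqrt{Dra},\qquad \ell_*=\sqrt{D/(ra)} .$$
By (5), $ra\le C/w$. Hence $\ell_*\ge c$ and $E_*\le CAs$.

Suppose first that $n\le\ell_*+2$. With $\mathcal E=\int_{\Gamma'}\mathsf e$, inequality (13) and (G1) give $As^2\le C\sqrt{\mathcal Enw}+Cs\mathcal E$. Hence $\mathcal E\ge c\min\{D/n,As\}\ge cE_*$.

Otherwise there are $\lceil\ell_*\rceil$ consecutive mixed boxes. By (15) with $h=d$, and (5), each costs at least $c\,ra$. Their neighbourhoods have bounded overlap, so together they cost at least $cE_*$.

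In either case some block of length $C\ell_*$ carries energy $cE_*$ within $N_{Cd}$. Apply (10) with $\ell=K\ell_*$ and $H=K^2d$. Then $\|\nabla\zeta_H\|_2^2\le Cra/K^2$. For $r\ge1$ this follows from (5), and for $r\le1$ it holds because $\zeta_H\equiv1$. The last two terms of (10) are thus at most $CE_*/K$ and can be absorbed. Since $|N_{2H}|\le C(K)\,a$,
$$V\ge cE_*/a=c\sqrt{rD/a}.\tag{16}$$

**2. Flames inside a blocking channel: $r_1\le r\le A/\mathcal L(w)$.** Put $h=(r\mathcal L(w))^{-1/2}$, which lies in $[A^{-1/2},w]$. Use the tube of type (b) with $s=A^{-1/2}$. If $n\ge2$, then (15) gives $\mathcal E\ge c/h$.

If $n=1$, apply (12) with $\chi=\zeta_{Cw}$. It gives
$$\int_{\Gamma'}\tilde g|\nabla\psi|^2\le Ch\big(h\mathcal E+\sqrt{h\mathcal E}\big).$$
Insert $|\nabla g|\le C\tilde g\sqrt{\mathsf e}$ in (13) and use Cauchy–Schwarz. With $p=h\mathcal E$ the result is $1\le C\sqrt{p(p+\sqrt p)}+Cp$. So again $\mathcal E\ge c/h$.

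In (10) take $\ell=K$ and $H=K^2w$. The last two terms are at most $C/(Kw)\le C/(Kh)$. Therefore $V\ge c/(hw\mathcal L(w))$, which is (16) once more.

**3. Thin flames: $r\ge A$, and either $\sigma\ge\delta$ or the flow is blocking.** Use the tube of type (b) with $s=\sigma$. Then $As\asymp\sqrt r$, $\nu\le2As$ and $s\sqrt r\ge1$.

If $n=1$, then (13) and the last inequality in (11) give energy at least $c\sqrt r$. If $n\ge2$, then (14) with $h=s$ gives the same. In both cases this energy lies in a bounded block and in $N_{C(\delta+\sigma)}$.

Take $\ell=KA\sigma^2$ and $H=K^2(\delta+\sigma)$ in (10). Since $D\le8A^2\sigma^3$, the last two terms are at most $CA\sigma/K$. Hence
$$V\ge\frac{c\,A\sigma}{(\delta+\sigma)\mathcal L(\delta+\sigma)}.\tag{17}$$

The remaining ranges follow because $V$ increases with $r$.

- In a nonblocking flow, (16) at $r=r_1$ gives $V\ge cA/\mathcal L(w)$ for all $r\ge r_1$. This suffices if $r\le A$ or $\sigma\le\delta$, since then $\delta+\sigma\asymp w$. Otherwise (17) applies.
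- In a blocking flow only $A/\mathcal L(w)\le r\le A$ is left. Here (16) at $r=A/\mathcal L(w)$ gives $V\ge c\sqrt A/(w\mathcal L(w))\asymp\kappa A/\mathcal L(\delta+\sigma)$.

This completes the proof of (i).

## IV. Scaling laws

### A. Cellular flows

For $\delta=0$ and large $A$, cells of any nondegenerate shape and reactions of any kind give the following orders.

| Range of $r=Pe\,Da$ | Order of $V$ |
|---|---|
| $r\le2$ | $A^{1/4}r^{1/2}$ |
| $2\le r\le A/\log A$ | $A^{1/4}r^{3/4}(\log r)^{-1/4}$ |
| $A/\log A\le r\le A^2$ | $A/\log(e+A/\sqrt r)$ |
| $r\ge A^2$ | $r^{1/2}$ |

These agree with the formal results of [11] for the FKPP reaction in the flow $\sin x\sin y$.

Two statements of [1] have to be revised. First, $U^{3/4}$ is not an asymptotic law. For $Da\ge1$ the speed is $V_f\asymp V_0+U/\log(e+U/V_0)$, as anticipated in [12]. Second, the speed is not bounded by $2\sqrt{D_{\rm eff}\sup(f/\theta)/\tau_r}$. In the second range of the table it exceeds this value by a factor of order $a^{-1/2}\asymp(r/\log r)^{1/4}$. A failure of that bound in three dimensions was shown in [10].

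### B. Percolating flows

Consider the flow $(U\sin y,\,U_T\sin x)$, the steady counterpart of the Harper map studied in [1]. After rescaling the period, the flows with $1/2\le U_T/U\le2$ form an admissible set $\mathcal K$, and $\delta\asymp|U-U_T|/U$. They percolate along $x$ for $U_T<U$, are cellular for $U_T=U$, and are blocking for $U_T>U$.

In any admissible family, the channels have no effect on the order of $V$ while $A\delta^2\le1$. For a nonblocking flow with $A\delta^2\ge1$, every reaction gives
$$V\asymp A\,\delta^{3/2}\,r^{1/2}\Big(\frac{1+r}{\log(e+r)}\Big)^{1/4}\quad(r\le r_1),\qquad V\asymp\sqrt r+\frac{A}{\mathcal L(\delta+\sqrt r/A)}\quad(r\ge r_1).$$
Thus $U^{1/4}$ turns into $U$ at $Pe\sim\delta^{-2}$. The slope of the linear law grows with $r$ until it saturates at the mean velocity of the channel, which is of order $U/\mathcal L(\delta)$.

### C. Blocking flows

Let $A\delta^2\ge1$. All reactions have speed of order $\sqrt{r/(\delta a)}$ as long as $r\le A/\mathcal L(\delta)$. Beyond this value the kind of reaction matters. For $A\le r\le A^2\delta^2/\mathcal L(\delta)$, parts (ii) and (iii) give
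$$V_{\rm FKPP}\asymp\frac{\sqrt r}{\delta\sqrt{\mathcal L(\delta)}},\qquad V_{\rm ignition}\asymp\frac{\sqrt r}{\delta\,\mathcal L(\delta)}.\tag{18}$$
The ratio is unbounded as $\delta\to0$, even within the Harper family.

This is the largest possible gap. If $\sigma\ge\delta$, then $\kappa\ge1/2$. If $\sigma\le\delta$, then (4) gives
$$\sqrt{\frac{rD}a}\le\frac{C\sqrt r}{\delta\sqrt{\mathcal L(\delta)}}\le C\sqrt{\mathcal L(\delta)}\,\frac{\kappa A}{\mathcal L(\delta+\sigma)}.$$
In both cases $V_+\le C\sqrt{\mathcal L(\delta)}\,V_-$.

The mechanism is the distinction drawn in [17] between a time-averaged and a pointwise constraint on the front velocity relative to the fluid. Fluid in the channel spends all but a fraction $1/\mathcal L(\delta)$ of its time near the corners, where the streamlines lie far apart. An FKPP front can save growth during that time and spend it where they lie close together. An ignition front cannot.

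### D. Final remarks

For each fixed flow, all reactions have comparable speeds uniformly in $Pe\ge1$ and $Da$. This proves the universality proposed in [1] for all nondegenerate steady flows. Equation (18) shows that it is not uniform across the change of topology.

Any rational direction of propagation reduces to the $x$-direction by a rotation and an enlarged period cell. The constants then depend on the direction.

The theorem does not give the values of the prefactors. It does not cover degenerate stagnation points, which include those of a pure shear. For Arrhenius reactions it is sharp except in blocking flows with $\sigma\ll\delta$ and $r\gg A/\mathcal L(\delta)$, where it only brackets the speed between $V_-$ and $V_+$.

## V. Summary and conclusions

We have obtained the order of the front speed in nondegenerate steady planar flows over the whole $(Pe,Da)$ plane with $Pe\ge1$, uniformly through the transitions between cellular, percolating and blocking streamlines.

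Until advection saturates it, the speed is $V_f\asymp\sqrt{D_{\rm eff}/(a\tau_r)}$. The effective diffusivity thus remains the relevant transport coefficient for fast reactions, once it is divided by the fraction $a$ of the area that drives the front. Saturation occurs at the speed of fluid passing near the saddle points. The kind of reaction changes the order of the speed only for thin flames crossing narrow channels.

## Appendix A: Geometric estimates

By compactness of $\mathcal K$, the critical points are bounded in number and uniformly separated. The size of $\nabla\psi$ is comparable to the distance from them, and Morse charts can be chosen uniformly bi-Lipschitz. Cover the torus by such charts and by a bounded number of flow boxes. On every level set $\{\psi=\psi_0\}$ we then have
$$\oint dl\le C,\qquad\oint|\nabla\psi|^{-1/2}dl\le C,\qquad\oint|\nabla\psi|^{-1}dl\le C\sum_j\mathcal L(|\psi_0-\psi_j|),$$
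where the $\psi_j$ are the critical values. The coarea formula gives the upper bounds in (G1).

We also fix a smooth map $(\xi,\eta)$ of the plane with bounded derivatives. It differs from the identity by a bounded periodic map and is constant near each critical point. Thus $|\nabla\xi|+|\nabla\eta|\le C|\nabla\psi|$.

*The set $N$.* The discs bounded by closed streamlines have diameter at most $C$, and any two are nested or disjoint. Each component of their union, called an *eddy*, is therefore an increasing union of such discs. On the torus there are finitely many eddies, since each contains an extremum. So $N$ is a decreasing intersection of compact connected sets and is itself connected. It meets every noncontractible loop.

If $\delta>0$, every regular level in $\psi(N)$ contains an open streamline. It contains open streamlines of both orientations, because a level set is null-homologous. Some interval of length $c\delta$ in $\psi(N)$ contains no critical value. Hence $N$ contains an annulus of open streamlines, a *channel*, with flux $c\delta$ and either prescribed orientation. In a nonblocking flow this is the tube (G4a).

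*Periods.* Let $h$ be below a small constant $h_0$. Let a regular streamline in $N_h$ have $\min|\nabla\psi|=m$. Along the flow of $\nabla\psi/|\nabla\psi|^2$, the quantity $|\nabla\psi|^2$ changes at a bounded rate. So the neighbouring streamlines are regular over a range $\pm cm^2$ of levels. If $cm^2>3h$, then $N_h$ would be an annulus that misses some noncontractible loop, which is impossible.

The streamline therefore passes within $C\sqrt h$ of a critical point. This point is not an extremum, since otherwise $N_h$ would lie in a small disc. It is a saddle, and leaving its Morse chart takes time at least $c\mathcal L(h)$. So all periods in $N_h$ are at least $c\mathcal L(h)$. Integrating the period across a channel gives $|N|\ge c\delta\mathcal L(\delta)$. For $\delta\ge h_0$ this uses only that the period of an open streamline is at least $c$.

*Proof of (G2).* For $h\ge h_0$ take $\mathcal T=0$. Otherwise let $\Xi_t$ be the flow of $\mathbf u$, let $T=c_0\mathcal L(h)$ be shorter than all periods in $N_h$, and put
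$$\mathcal T=\int_0^T(1-t/T)\,b\circ\Xi_t\,dt,\qquad\text{so that}\qquad\mathbf u\cdot\nabla\mathcal T=-b+\frac1T\int_0^Tb\circ\Xi_t\,dt .$$
On $N_h$ the last integral is at most $\oint|\nabla\psi|^{-1/2}dl+Th^{1/4}\le C$. The distance travelled in time $T$ is at most $C$. For small $c_0$, the first two derivatives of $\Xi_t$ are bounded by $Ce^{CT}\le Ch^{-1/100}$. Together with $|\nabla b|\le Ch^{-1/4}$ and $|\nabla^2b|\le Ch^{-3/4}$, this gives the stated bounds.

*Proof of (G3).* The trial functions are of the boundary-layer type used for $D_{\rm eff}$ in [15]. Let $Z_0$ be smooth and even, equal to $1$ on $[-1,1]$, supported in $(-3,3)$, and with $\int_0^\infty Z_0=0$. On $N_{3h}$ put
$$Z=Z_0(\psi/h),\qquad P=\int_0^\psi Z_0(t/h)\,dt,$$
and extend both by zero. Then $\nabla P=Z\nabla\psi$ and $|P|\le Ch$.

In each eddy $O$ of the plane fix a value $\xi_O$ taken by $\xi$ there, consistently with translations. Put $M=Z\xi+(1-Z)\xi_O$ on $O$ and $M=\xi$ on $N$. These definitions match, because $Z=1$ near $N$. We find
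$$\mathbf u\cdot\nabla M=Z\,\mathbf u\cdot\nabla\xi=\nabla\cdot\mathbf F,\qquad\mathbf F=-P\nabla^\perp\xi .$$
The bounds follow because $\xi-\xi_O$ is bounded on $O$.

In a blocking flow, the lifts of a channel are disjoint rings around the cylinder. Let $M$ increase by $1$ across each ring as a smooth function of $\psi$, and let it be a constant integer between rings. This $M$ is a first integral, $\nabla M$ is supported in $N$, and
$$\delta|\nabla M|\le C|\nabla\psi|,\qquad\delta|\Delta M|\le C(|\nabla\psi|^2/\delta+1).\tag{A1}$$

*Proof of (G4b).* Put $\tilde\psi=\psi-s\eta$. For $s\le s_0$ we have $|\nabla\tilde\psi|\asymp|\nabla\psi|$, and $\tilde{\mathbf u}$ has mean $(s,0)$. Modulo $s$, the function $\tilde\psi$ is defined on the torus and has a bounded number of critical values. Choose an interval $I$ of length $cs$ that contains none of them.

Each level set over $I$ consists of disjoint simple loops with total homology class $(1,0)$. So one of the loops has class $(1,0)$. Continuing it over $I$ gives an annulus $\Gamma$.

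Lift a loop of $\Gamma$ to the plane. At its points in $N$, the value of $s\eta=\psi-\tilde\psi$ lies in an interval of length $\delta$. Its other points lie in eddies, hence within distance $C$ of such points. So $\psi$ varies by at most $\delta+Cs$ along the loop, and $\Gamma\subset N_{C(\delta+s)}$.

If $s\ge\delta$, the mean length of the loops over $I$ is $|I|^{-1}\int_\Gamma|\nabla\tilde\psi|\le C$. If the flow is blocking, fix one open streamline of $\psi$. The mean number of times a loop meets it is at most $|I|^{-1}s\oint|d\eta|\le C$. Between such meetings the loop stays between two consecutive lifts of that streamline.

In either case, each outer third of $I$ contains a loop with bounded horizontal extent per circuit. Keep the part of $\Gamma$ between these two loops.

## Appendix B: Variational formula and FKPP fronts in blocking flows

Let $\Lambda(q)$ be the principal eigenvalue defined by
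$$\Delta E-A\mathbf u\cdot\nabla E=\Lambda E,\qquad E=e^{-qx}\varphi,$$
with $\varphi$ positive and periodic. It is known that $V_*=\min_{q>0}(\Lambda(q)+r)/q$ [16]. Formula (7) is the Donsker–Varadhan type dual [18] of this result, and we include its derivation.

Put $W=\log E$, and take any $\rho>0$ with $\int\rho=1$ and any divergence-free $\mathbf J$. Let $\mathcal I$ be the integral that is constrained in (7). Note that $\int\mathbf R\cdot\nabla\log\rho=0$. Multiplying $\Delta W+|\nabla W|^2-A\mathbf u\cdot\nabla W=\Lambda$ by $\rho$ and integrating gives
$$\Lambda(q)=q\int J_x-\mathcal I+\int\rho\,\Big|\nabla W-\frac{\nabla\rho-\mathbf R}{2\rho}\Big|^2 .$$
So $\mathcal I\le r$ implies $\int J_x\le V_*$.

Let $E^*=e^{qx}\varphi^*$ solve the adjoint problem, and choose
$$\rho=EE^*,\qquad\mathbf J=A\rho\mathbf u+E\nabla E^*-E^*\nabla E .$$
This current is divergence free and makes the square vanish, so $\int J_x=\Lambda'(q)$. At the minimizing $q$ we get $\int J_x=V_*$ and $\mathcal I=r$. This proves (7). The choice $\rho=1$, $\mathbf J=A\mathbf u$ shows that $\Lambda\ge0$, and hence $V_*(Cr)\le CV_*(r)$ for $C\ge1$.

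*Proof of (ii).* By (4), $V_+\le CV_-$ unless the flow is blocking, $\sigma\le\min\{\delta,s_0\}$ and $r\ge A/\mathcal L(w)$. In that case $w\asymp\delta$. Take the tube (G4b) of width
$$s=\min\{\sqrt{r\mathcal L(w)}/A,\ \delta,\ s_0\}\ge A^{-1/2},$$
with its bump $\varrho$, and take $H\asymp\delta$ such that $\zeta_H=1$ on the tube. Set
$$\rho=\frac{\zeta_H^2+\delta+\varrho}{m},\qquad\mathbf J=\frac Am\big[(\zeta_H^2+\delta)\mathbf u+\varrho\tilde{\mathbf u}\big].$$
By (G1), the normalizing constant is $m\asymp\delta\mathcal L(\delta)$, and
$$\mathcal I\le\frac Cm\Big(\frac1\delta+\frac{\delta}{s^2}+A^2s^2\delta\Big)\le\frac{CA^2s^2}{\mathcal L(\delta)}\le Cr .$$
The first part of $\mathbf J$ is divergence free and orthogonal to the gradient of the first integral $M$. It therefore carries no net horizontal flux. Consequently
$$V_*(Cr)\ge\frac{cAs}{m}\ge c\min\Big\{\frac{\sqrt r}{\delta\sqrt{\mathcal L(\delta)}},\ \frac{A}{\mathcal L(\delta)}\Big\}.$$
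Together with $V\ge V_*(rf'(0))$ and $V\ge c\sqrt r$, this proves (ii).

## Appendix C: Ignition fronts in blocking flows

Part (iii) follows from (i) unless the flow is blocking, $\delta\le1$ and $\sigma\le\epsilon\delta$, where $\epsilon$ is a small constant fixed below. Write $\mathcal L=\mathcal L(\delta)$. By (i) and monotonicity in $r$, it suffices to prove that
$$V\le\frac{C\sqrt r}{\delta\mathcal L}\qquad\text{whenever }r\ge A\text{ and }\sqrt r\le\epsilon A\delta .\tag{C1}$$
These conditions imply $\sqrt r\,\delta\ge1/\epsilon$.

Put $H=\sqrt\delta$. Take the clock of $N_{4H}$ with $\omega=1$, and let $\gamma=b^2$. Then
$$cH^{1/2}\le\gamma\le C,\quad|\nabla\gamma|\le C,\quad|\Delta\gamma|\le C/\gamma,\quad|\mathbf u\cdot\nabla\gamma|\le C\gamma .$$
With the first integral $M$ of (A1), define
$$\Phi=\delta M-St+K\frac{\sqrt r}{A}\,\zeta_{2H}\mathcal T,\qquad S=\frac{C_1K\sqrt r}{\mathcal L}.$$
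The constants are chosen in the order $C_1$ large, $K$ large, and $\epsilon$ so small that $K\epsilon$ is small. The last term of $\Phi$ then lies in $[0,\delta/8]$. Its gradient is at most $CH$ and its Laplacian at most $C$.

Write $D_t=\partial_t+A\mathbf u\cdot\nabla$ and $\mu=\zeta_{2H}b+1/\mathcal L$. By (G2) and (A1),
$$D_t\Phi\le-K\sqrt r\,\mu,\qquad|\nabla\Phi|\le C(\gamma\mathbf 1_N+H),\qquad|\Delta\Phi|\le C(\gamma^2\delta^{-1}\mathbf 1_N+1),$$
with $C$ independent of $K$.

On $\{\Phi\ge0\}$ consider
$$\bar\theta=\theta_0e^{-k\Phi}+\zeta_He^{-z},\qquad z=\frac{\sqrt r\,\Phi}{\gamma},\qquad k=\frac{\sqrt r}{2\max\gamma}.$$
The first term is a nonreacting tail. The second is a flame of physical thickness $r^{-1/2}$. Note that $k\Phi\le z/2$. Let $\mathcal P=D_t-\Delta$.

Since $1/\delta\le\sqrt r$, we have $|\Delta\Phi|+k|\nabla\Phi|^2\le C\sqrt r\,\mu$. For large $K$ this gives
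$$\mathcal Pe^{-k\Phi}\ge cKr\mu\,e^{-z/2}.\tag{C2}$$

On $N_{2H}$ we have $\mu\ge b$. Using $A\le r$ and $1/\gamma\le C\sqrt r$, differentiation gives there
$$D_tz\le-Kr/b+Crz,\qquad|\nabla z|\le C\sqrt r\,(1+z),\qquad|\Delta z|\le Cr(1+z).$$
The derivatives of the cutoff satisfy $|\nabla\zeta_H||\nabla z|+|\Delta\zeta_H|\le Crb(1+z)$. Extend $f$ by zero above $1$. Since the tail never exceeds $\theta_0$, we have $f(\bar\theta)\le C\zeta_He^{-z}$. Thus, on $N_{2H}$,
$$\mathcal P(\zeta_He^{-z})-rf(\bar\theta)\ge re^{-z}\Big[\zeta_H\Big(\frac Kb-C(1+z)^2\Big)-Cb(1+z)\Big]\ge-Crb(1+z)^4e^{-z}.$$
The last step uses the inequality of arithmetic and geometric means. Outside $N_{2H}$ the left side vanishes. By (C2), $\bar\theta$ is a supersolution of (1) on $\{\Phi>0\}$ once $K$ is large.

Let $t_1=\delta/4S$ and $t_2=\delta/2S$. For $t_1\le t\le t_2$, the set $\{\Phi=0\}$ lies in $\{0<M<1\}\subset N$. There $\zeta_H=1$ and $\bar\theta>1$. By the comparison principle, a solution $0\le\theta\le1$ that is below $\bar\theta$ on $\{\Phi>0\}$ at time $t_1$ stays below it until $t_2$.

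Now $\Phi(t_2,x+1,y)=\Phi(t_1,x,y)+3\delta/4$ and $k\delta\ge c/\epsilon$. So wherever $\Phi(t_1,x,y)>0$, and for $\epsilon$ small,
$$\theta(t_2,x+1,y)\le2e^{-3k\delta/4}\,e^{-k\Phi(t_1,x,y)}\le\bar\theta(t_1,x,y).$$
The comparison can therefore be restarted one period to the right. A step datum advances by at most one period in each time $t_2-t_1$. Hence $V\le4S/\delta$, which is (C1).

## References

1. M. Abel, A. Celani, D. Vergni and A. Vulpiani, *Front propagation in laminar flows*, Phys. Rev. E **64**, 046307 (2001); arXiv:nlin/0010033.
2. H. Berestycki and F. Hamel, Comm. Pure Appl. Math. **55**, 949 (2002).
3. J. Xin, Arch. Ration. Mech. Anal. **121**, 205 (1992); J. Stat. Phys. **73**, 893 (1993).
4. H. F. Weinberger, J. Math. Biol. **45**, 511 (2002).
5. B. Audoly, H. Berestycki and Y. Pomeau, C. R. Acad. Sci. Paris IIb **328**, 255 (2000).
6. P. Constantin, A. Kiselev, A. Oberman and L. Ryzhik, Arch. Ration. Mech. Anal. **154**, 53 (2000).
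7. A. Kiselev and L. Ryzhik, Ann. Inst. H. Poincaré C **18**, 309 (2001).
8. A. Novikov and L. Ryzhik, Arch. Ration. Mech. Anal. **184**, 23 (2007).
9. L. Ryzhik and A. Zlatoš, Commun. Math. Sci. **5**, 575 (2007).
10. A. Zlatoš, Ann. Inst. H. Poincaré C **28**, 711 (2011); arXiv:0905.4250.
11. A. Tzella and J. Vanneste, SIAM J. Appl. Math. **75**, 1789 (2015); arXiv:1502.00832.
12. M. Abel, M. Cencini, D. Vergni and A. Vulpiani, Chaos **12**, 481 (2002); M. Cencini, A. Torcini, D. Vergni and A. Vulpiani, Phys. Fluids **15**, 679 (2003).
13. J. Xin and Y. Yu, Ann. Inst. H. Poincaré C **30**, 1049 (2013); see also arXiv:1105.5607.
14. S. Childress and A. M. Soward, J. Fluid Mech. **205**, 99 (1989).
15. A. Fannjiang and G. Papanicolaou, SIAM J. Appl. Math. **54**, 333 (1994).
16. J. Gärtner and M. I. Freidlin, Sov. Math. Dokl. **20**, 1282 (1979); H. Berestycki, F. Hamel and N. Nadirashvili, J. Eur. Math. Soc. **7**, 173 (2005).
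17. A. Tzella and J. Vanneste, SIAM J. Appl. Math. **79**, 131 (2019); arXiv:1804.06287.
18. M. D. Donsker and S. R. S. Varadhan, Proc. Natl. Acad. Sci. USA **72**, 780 (1975).
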